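\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\corr}{\operatorname{Corr}}

\begin{document}

\title[Planck-scale nodal length at every energy level]{Planck-scale nodal length of arithmetic random waves at every energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the fluctuations of the nodal length of arithmetic random waves in a ball, for every energy level and every radius down to the Planck scale. Up to absolute constants, the variance is given by the number of quadruples of lattice points with a small sum. The length is asymptotically Gaussian if and only if this number dominates the square of the corresponding number of pairs. Slightly above the Planck scale we find the exact asymptotic variance and the limit laws, with no exceptional set of energies, and we characterise the energies at which the restricted length is fully correlated with the total one. The method applies to planar monochromatic waves with an arbitrary spectral measure and isotropic gradient, and shows that Berry's wave has asymptotically the least variance among them. The main new tool is an $L\log L$ inequality, by which quasi-correlations of length six are negligible compared to those of length four.
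\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random waves at the Planck scale}

Berry \cite{Be77} proposed that a Laplace eigenfunction of large energy $E$ on a chaotic surface, observed at the Planck scale $E^{-1/2}$, looks like the Gaussian field on $\R^2$ with covariance $J_0(\|x\|)$. He later found \cite{Be02} that the nodal length of this field in the disc $B(R)$ has variance
\begin{equation}\label{eq:Berry}
(1+o(1))\frac{R^2\log R}{256},\qquad R\to\infty ,
\end{equation}
much smaller than the natural guess $R^3$. Nourdin, Peccati and Rossi \cite{NPR} proved \eqref{eq:Berry} together with a Central Limit Theorem. Random toral eigenfunctions are superpositions of plane waves in finitely many directions, which may be distributed very unevenly. Our aim is to find what replaces these two results for them, without any assumption on the directions.

\subsection{Arithmetic random waves}

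Let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ put
\[
\Ec_n=\{\lambda\in\Z^2:\|\lambda\|^2=n\},\quad \Nc_n=|\Ec_n|,\quad E_n=4\pi^2n,\quad
\tau_n=\frac1{\Nc_n}\sum_{\lambda\in\Ec_n}\delta_{\lambda/\sqrt n}.
\]
The arithmetic random wave $T_n$ is the centred stationary Gaussian field on $\R^2/\Z^2$ with covariance $\Nc_n^{-1}\sum_{\lambda\in\Ec_n}e^{2\pi i\langle\lambda,x\rangle}$. We write $\Lc_n$ for its nodal length, and $\Lc_{n;s}$ for its nodal length in a ball of radius $s$; throughout, $s<1/2$. For a random variable $X$ we set $\widetilde X=(X-\E X)/\sqrt{\var X}$.

Krishnapur, Kurlberg and Wigman \cite{KKW} proved that, whenever $\Nc_n\to\infty$,
\begin{equation}\label{eq:KKW}
\var(\Lc_n)\sim c_n\frac{E_n}{\Nc_n^2},\qquad c_n=\frac{1+\widehat{\tau_n}(4)^2}{512}.
\end{equation}
The limit laws of $\widetilde\Lc_n$ were found in \cite{MPRW}, and are not Gaussian. Benatar, Marinucci and Wigman \cite{BMW} initiated the study of $\Lc_{n;s}$. They observed the identity
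\begin{equation}\label{eq:cov}
\cov(\Lc_{n;s},\Lc_n)=\pi s^2\var(\Lc_n),
\end{equation}
valid for all $n$ and $s$, and proved that along a density one sequence in $S$
\begin{equation}\label{eq:full}
\sup_{s>n^{-1/2+\epsilon}}|\corr(\Lc_{n;s},\Lc_n)-1|\to0 .
\end{equation}
Sartori \cite{Sa} extended this to $s\sqrt n>(\log n)^{A}$ with $A>\frac{29}{6}\log2$. Dierickx, Nourdin, Peccati and Rossi \cite{DNPR} showed that Berry's behaviour takes over when $s\sqrt n\to\infty$ and $s\sqrt n\le(\log n)^{A}$ with $A<\frac1{18}\log\frac\pi2$.

Unlike \eqref{eq:KKW}, all these small-scale theorems discard a set of energies. The arguments in \cite{BMW,Sa} need to rule out small nonzero sums of up to six lattice points, and those in \cite{DNPR} need $\tau_n$ to be equidistributed.

\subsection{Spectral quasi-correlations and the main results}

Following \cite{BMW}, let $\Cc_n(l;K)$ be the set of $l$-tuples in $\Ec_n$ with $0<\|\lambda_1+\dots+\lambda_l\|\le K$, the \emph{quasi-correlations}. It is convenient to count them together with the vanishing sums:
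\[
Q_n(l;s)=\#\{(\lambda_1,\dots,\lambda_l)\in\Ec_n^l:\ \|\lambda_1+\dots+\lambda_l\|\le1/s\}.
\]
Our first result says that $Q_n(2;s)$ and $Q_n(4;s)$ govern the nodal length at all energies and all scales.

\begin{theorem}\label{thm:all}
Let $n\in S$ and $s\ge E_n^{-1/2}$.
\begin{enumerate}
\item With absolute implied constants,
\[
\var(\Lc_{n;s})\asymp s^4E_n\frac{Q_n(4;s)}{\Nc_n^4},\qquad
\corr(\Lc_{n;s},\Lc_n)\asymp\frac{\Nc_n}{\sqrt{Q_n(4;s)}},
\]
the second estimate holding once $\Nc_n$ exceeds an absolute constant.
\item Along any sequence of such pairs $(n,s)$, the variables $\widetilde\Lc_{n;s}$ converge in law to a standard Gaussian if and only if
\[
Q_n(2;s)^2/Q_n(4;s)\to0 .
\]
\item As $s\sqrt n\to\infty$ we have $\var(\Lc_{n;s})\ge(1+o(1))\,s^2\log(s\sqrt n)/256$.
\end{enumerate}
\end{theorem}

The bound in (3) is \eqref{eq:Berry} rescaled. Thus, asymptotically, no energy level and no scale fluctuates less than Berry's model.

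Exact asymptotics require weights. For unit vectors $\xi_1,\dots,\xi_4$ with sum $w$ let
\begin{equation}\label{eq:P}
P=\langle\xi_1,\xi_2\rangle\langle\xi_3,\xi_4\rangle+\langle\xi_1,\xi_3\rangle\langle\xi_2,\xi_4\rangle+\langle\xi_1,\xi_4\rangle\langle\xi_2,\xi_3\rangle-2-\|w\|^2 .
\end{equation}
If $\theta$ is the angle between $\xi$ and $\xi'$, then
\begin{equation}\label{eq:cos}
P(\xi,-\xi,\xi',-\xi')=\cos2\theta .
\end{equation}
With $\mathcal J(t)=J_1(2\pi t)/(\pi t)$ and $\mathcal J(0)=1$, define for $\underline\lambda=(\lambda_1,\dots,\lambda_4)\in\Ec_n^4$
\[
A(\underline\lambda)=P\Big(\frac{\underline\lambda}{\sqrt n}\Big)\,\mathcal J(s\|\lambda_1+\dots+\lambda_4\|),\qquad
\Delta_n(s)=\frac1{768\,\Nc_n^2}\sum_{\lambda_1+\dots+\lambda_4\ne0}A(\underline\lambda)^2 .
\]
Consider the real symmetric matrix $A(\lambda_1,\lambda_2,-\lambda_3,-\lambda_4)$, with rows $(\lambda_1,\lambda_2)$ and columns $(\lambda_3,\lambda_4)$. List its eigenvalues $a_1,a_2,\dots$ by decreasing modulus, followed by zeros, and put
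\[
b_j(n;s)=\sqrt{3/2}\;a_j\Big(\sum_i a_i^2\Big)^{-1/2}.
\]

\begin{theorem}\label{thm:asymp}
Fix $\epsilon>0$, and take any sequence of pairs $(n,s)$ with $\Nc_n\to\infty$ and $s>n^{-1/2+\epsilon}$.
\begin{enumerate}
\item We have
\[
\var(\Lc_{n;s})\sim(c_n+\Delta_n(s))(\pi s^2)^2\frac{E_n}{\Nc_n^2},\qquad
\corr(\Lc_{n;s},\Lc_n)\sim\sqrt{\frac{c_n}{c_n+\Delta_n(s)}} .
\]
\item Suppose that $b_j(n;s)\to b_j$ for each $j$, as is always the case along a subsequence. Then $\widetilde\Lc_{n;s}$ converges in law to
\begin{equation}\label{eq:law}
\sum_{j\ge1}b_j(1-Z_j^2)+\Big(1-2\sum_{j\ge1}b_j^2\Big)^{1/2}Z_0 ,
\end{equation}
where $Z_0,Z_1,\dots$ are independent standard Gaussians.
\end{enumerate}
\end{theorem}

This identifies exactly the sequences of energies for which the total length can be reconstructed from a small ball.

\begin{corollary}\label{cor:full}
\begin{enumerate}
\item A sequence in $S$ with $\Nc_n\to\infty$ satisfies \eqref{eq:full} for every $\epsilon>0$ if and only if $|\Cc_n(2;n^{1/2-\delta})|=o(\Nc_n)$ for every $\delta>0$.
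\item For fixed $s$, $\corr(\Lc_{n;s},\Lc_n)\to1$ whenever $\Nc_n\to\infty$.
\item For every function $\psi(n)\to0$ there is a sequence of pairs $(n,s)$ with $\Nc_n\to\infty$, $s\ge\psi(n)$ and $\limsup\corr(\Lc_{n;s},\Lc_n)<1$.
\end{enumerate}
\end{corollary}

So the exceptional set in \cite{BMW} cannot be removed, however slowly the balls shrink. A partial reconstruction is nevertheless always possible. The recent preprint \cite{Arcs} proves the conjecture of Cilleruelo and Granville \cite{CG}: for $0<\epsilon<1$, an arc of length $\rho^{1-\epsilon}$ of the circle $u^2+v^2=\rho^2$ contains $O_\epsilon(1)$ lattice points. We take this as given in the next statement, and use it nowhere else.

\begin{corollary}\label{cor:CG}
Fix $0<\epsilon<1/2$. For all $n\in S$ with $\Nc_n$ sufficiently large and all $s>n^{-1/2+\epsilon}$,
\[
\var(\Lc_{n;s})\asymp_\epsilon s^4E_n/\Nc_n^2,\qquad\corr(\Lc_{n;s},\Lc_n)\gg_\epsilon1 .
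\]
The Central Limit Theorem fails along every sequence of such pairs $(n,s)$.
\end{corollary}

\subsection{Arbitrary monochromatic waves}

Theorem \ref{thm:all} is a special case of a result with no arithmetic in it. Identify $\R^2$ with $\mathbb C$. Let $\Mc$ be the set of probability measures $\mu$ on the unit circle $\Sc^1$ that are invariant under $\xi\mapsto-\xi$ and satisfy $\int\xi^2d\mu=0$. It contains the uniform measure and every $\tau_n$. For $\mu\in\Mc$ let $f$ be the centred stationary Gaussian field on $\R^2$ with covariance
\[
r(x)=\int e^{i\langle\xi,x\rangle}d\mu(\xi).
\]
Then $\Delta f+f=0$, and $(f(x),\sqrt2\,\nabla f(x))$ is a standard Gaussian vector in $\R^3$.

For $R\ge1$ let $L_R$ be the nodal length of $f$ in the closed disc $B(R)$, and let $V=\var(L_R)$. We write $\chi_R$ for the indicator of $B(R)$ and $\widehat\chi_R(w)=\int_{B(R)}e^{i\langle w,x\rangle}dx$. The letter $w$ always denotes the sum of the vectors $\xi_i$ under consideration. Put
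\[
q_l=\sup_{w_0\in\R^2}\mu^{\otimes l}\{\|w-w_0\|\le1/R\},\qquad
m=\sup\{\mu(I):I\text{ an arc of length }R^{-1/2}\}.
\]

\begin{theorem}\label{thm:gen}
The following hold uniformly in $\mu\in\Mc$ and $R\ge1$.
\begin{enumerate}
\item $V\asymp R^4q_4\asymp R^2\int_{B(R)}r^4$.
\item Along any sequence of pairs $(\mu,R)$, $\widetilde L_R$ converges in law to a standard Gaussian if and only if $q_2^2/q_4\to0$.
\item $V\ge(1+o(1))R^2\log R/256$ as $R\to\infty$.
\item We have
\[
V=\Big(1+O\big((\log\tfrac2m)^{-1/6}\big)\Big)\,\frac1{768}\int P^2\,\widehat\chi_R(w)^2\,d\mu^{\otimes4}.
\]
\end{enumerate}
\end{theorem}

Part (4), and with it Theorem \ref{thm:asymp}, rests on the following bound for quasi-correlations of length six.

\begin{theorem}\label{thm:six}
For every symmetric probability measure $\mu$ on $\Sc^1$ and every $R\ge1$,
\[
q_6\ll\big(\log\tfrac2m\big)^{-1/6}q_4 ,
\]
with an absolute implied constant.
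\end{theorem}

\section{Discussion}

\subsection{Berry's cancellation}

The natural guess for $V$ is $R^4q_2$, and Berry's cancellation is the absence of this term. Theorem \ref{thm:gen}(1) shows that the cancellation takes place at every scale for every $\mu\in\Mc$, and that a second cancellation never does. In dimension one, Assaf, Buckley and Feldheim \cite{ABF} determined the order of the variance of the number of zeros for a general stationary process. Lachi\`eze-Rey \cite{LR} related the variance of excursion volumes to the random walk driven by the spectral measure, and Maini and Nourdin \cite{MN} gave spectral conditions sufficient for Gaussian fluctuations of functionals of isotropic fields.

By parts (1) and (3), $q_4\gg R^{-2}\log R$. The Central Limit Theorem therefore holds as soon as $q_2=o(\sqrt{\log R}/R)$, a condition on pairs of directions only. For example, it holds for every fixed $\mu\in\Mc$ with a square-integrable density. We do not determine the exact constant in the variance when $m$ stays bounded below. For lattice points with $\Nc_n\to\infty$ this can only occur when $s=n^{-1/2+o(1)}$, by Lemma \ref{lem:rot}.

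\subsection{Quasi-correlations of length six}

For $\mu=\tau_n$ and $R\to\infty$, Theorem \ref{thm:six} reduces to Bourgain's bound $o(\Nc_n^4)$ for the number of vanishing sums of six lattice points, which is the arithmetic input of \cite{KKW}. Much stronger bounds for vanishing sums are now known \cite{BB,CDW,LY}, up to the optimal $O(\Nc_n^3)$ of Xie and Zhang \cite{XZ}. Our problem is of a different kind. The sums only vanish approximately, the points may cluster, and the comparison must be made with $q_4$, whose size is not known in advance. No saving of a power of $m$ is possible, since the uniform measure has $q_6/q_4\asymp1/\log R$.

\subsection{Outline of the proofs}

In \S\ref{sec:gen} we expand $L_R$ into Wiener chaoses, as in \cite{MPRW,NPR}. The fourth chaos has variance of order $R^4q_4$. The higher ones contribute $O(R^4q_6)$, by a version of the singular squares argument of \cite{ORW,NPR} that is uniform in $\mu$. The limit theorems follow from estimates for the operator norms of the chaotic kernels in terms of the $q_l$.

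Theorem \ref{thm:six} is proved in \S\ref{sec:six}. Where $|r|$ is large, two arcs contribute that become transverse after an affine map. The $L^4$ orthogonality of Fefferman \cite{Fe} then bounds the maximal function of this set by an integrable function, and Stein's $L\log L$ argument \cite{St} gains a logarithm. The same mechanism underlies the higher integrability of positive Jacobians \cite{CLMS}. The passage to lattice points, in \S\ref{sec:arith}, is elementary.

\section{Proof of Theorem \ref{thm:gen}}\label{sec:gen}

\subsection{Preliminaries}

From $\widehat\chi_R(w)=2\pi RJ_1(R\|w\|)/\|w\|$ we have
\begin{equation}\label{eq:chi}
|\widehat\chi_R(w)|\ll R^2(1+R\|w\|)^{-3/2},\qquad \widehat\chi_R(w)\gg R^2\ \text{ if }R\|w\|\le\pi .
\end{equation}
For a bounded function $p$ on $\Sc^1$ write $r_p(x)=\int p(\xi)e^{i\langle\xi,x\rangle}d\mu(\xi)$. The next lemma uses only the symmetry of $\mu$.

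\begin{lemma}\label{lem:mom}
Let $l$ be even, $\rho>0$, $Y=-Y\subseteq\Sc^1$ and $|p|\le1_Y$. Then for every disc $B$ of radius $\rho$,
\begin{equation}\label{eq:maj}
\int_B|r_p|^l\ll\rho^2\,\mu^{\otimes l}\{\xi\in Y^l:\|w\|\le1/\rho\}.
\end{equation}
Moreover, for every $l\ge1$ and $g\in L^2(\mu^{\otimes l})$,
\begin{equation}\label{eq:schur}
q_l\ll R^{-2}\int_{B(R)}|r|^l,\qquad
\int_{B(R)}\Big|\int g\,e^{i\langle w,x\rangle}d\mu^{\otimes l}\Big|^2dx\ll R^2q_l\|g\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\gamma=\chi_{1/2}*\chi_{1/2}$ is bounded, nonnegative and supported in $B(1)$. Its transform is nonnegative and is $\gg1$ on $B(1)$. Also
\[
\int e^{i\langle w,x\rangle}\widehat\gamma(x/\rho)\,dx=(2\pi\rho)^2\gamma(\rho w).
\]
Translating $B$ only changes the phase of $p$, so let $B=B(\rho)$. Insert the weight $\widehat\gamma(x/\rho)$ and expand the power; this gives \eqref{eq:maj}. The same weight with $\rho=R$, followed by Schur's test, gives the second bound in \eqref{eq:schur}. The first one follows from
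\[
\int\widehat\gamma(R(w-w_0))\,d\mu^{\otimes l}=R^{-2}\int\gamma(x/R)e^{-i\langle w_0,x\rangle}r(x)^l\,dx. \qedhere
\]
\end{proof}

Consequently, for even $l$ and any fixed $c>0$,
\begin{equation}\label{eq:ql}
q_l\asymp R^{-2}\int_{B(R)}r^l\asymp_c\mu^{\otimes l}\{\|w\|\le c/R\}.
\end{equation}
The sequence $q_l$ is non-increasing in $l$. By Cauchy--Schwarz, and by covering $B(4)$ with discs of radius $1/R$,
\begin{equation}\label{eq:rel}
q_1^2\ll q_2,\qquad q_2^2\ll q_4,\qquad q_3^2\ll q_2q_4,\qquad q_4\gg R^{-2}.
\end{equation}

We also need a stable form of the fact that four unit vectors with sum zero cancel in pairs (cf.\ \cite[Lemma 2.1]{BMW}).

\begin{lemma}\label{lem:pair}
Any four unit vectors can be ordered so that $\|\xi_1+\xi_2\|+\|\xi_3+\xi_4\|\ll\|w\|^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $\|w\|\le1$. As complex numbers,
\[
(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_1+\xi_4)=\xi_1^2w+\xi_1\xi_2\xi_3\xi_4\overline w .
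\]
The three factors add up to $2\xi_1+w$, so the largest has modulus at least $1/3$. Hence the smallest has modulus at most $\sqrt{6\|w\|}$. The sum of the complementary pair equals $w$ minus this factor.
\end{proof}

\subsection{The chaotic expansion}

We refer to \cite{NP} for Gaussian analysis. Let $H$ be the real Hilbert space of $g\in L^2(\mu)$ with $g(-\xi)=\overline{g(\xi)}$. Realise $f(x)$ as the value of an isonormal process over $H$ at $e^{i\langle\cdot,x\rangle}$. Write $I_k$ for the multiple integrals, so that $\E I_k(g)^2=k!\|g\|^2$ for symmetric $g$. Write $\Pi_k$ for the projection on the $k$-th chaos and $\Pi_{\ge M}=\sum_{k\ge M}\Pi_k$.

Let $\Phi_k(x)$ be the Wick ordering, evaluated at $(u,\zeta)=(f(x),\nabla f(x))$, of the term of degree $k$ in the Taylor series
\begin{equation}\label{eq:taylor}
\frac{e^{-u^2/2}}{\sqrt{2\pi}}\,\E\|\nabla f(0)+\zeta\|=\frac{e^{-u^2/2}}{2\sqrt2}\Big(1+\frac{\|\zeta\|^2}2-\frac{\|\zeta\|^4}{16}+\cdots\Big).
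\end{equation}
Let $L(D)$ be the nodal length in $D$. The following lemma is standard apart from its uniformity, and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:local}
We have $\E\Phi_k(x)^2\le1$. There is a sequence $\varepsilon_M\to0$ such that, for all $\mu\in\Mc$ and all convex subsets $D$ of a unit square, $L(D)$ is square-integrable and
\[
\Pi_kL(D)=\int_D\Phi_k(x)\,dx,\qquad\E(\Pi_{\ge M}L(D))^2\le\varepsilon_M .
\]
\end{lemma}

Thus $\E L_R=\pi R^2/(2\sqrt2)$ and $\Pi_kL_R=I_k(h_k)$. Here $h_k$ is $\widehat\chi_R(w)$ times a symmetric polynomial in $\xi_1,\dots,\xi_k$ that depends only on $k$, and $h_k=0$ for odd $k$. The terms of degree $2$ and $4$ in \eqref{eq:taylor} are
\[
\frac{\|\zeta\|^2-u^2}{4\sqrt2}\qquad\text{and}\qquad\frac{2u^4-4u^2\|\zeta\|^2-\|\zeta\|^4}{32\sqrt2}.
\]
To obtain the kernels, replace each factor $u$ by $1$ and each factor $\zeta$ by $i\xi_j$, and symmetrise. Since $2\sum_{i<j}\langle\xi_i,\xi_j\rangle=\|w\|^2-k$, we get
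\begin{equation}\label{eq:h}
h_2=-\frac{\|w\|^2}{8\sqrt2}\,\widehat\chi_R(w),\qquad h_4=-\frac{P}{96\sqrt2}\,\widehat\chi_R(w).
\end{equation}
Write $V_k=k!\|h_k\|^2$. By \eqref{eq:h} and \eqref{eq:chi},
\begin{equation}\label{eq:V24}
V_2\ll R,\qquad V_4=\frac1{768}\int P^2\,\widehat\chi_R(w)^2\,d\mu^{\otimes4}.
\end{equation}

\begin{lemma}\label{lem:four}
We have $V_4\asymp\int\widehat\chi_R(w)^2d\mu^{\otimes4}\asymp R^4q_4$.
\end{lemma}

\begin{proof}
For $t\ge1$ we have $\mu^{\otimes4}\{\|w\|\le t/R\}\ll t^2q_4$. The upper bounds follow from \eqref{eq:chi} by dyadic summation.

For the lower bound, partition $\Sc^1$ into eight sets $Y=I\cup(-I)$, with $I$ an arc of length $\pi/8$. For one of them $\int_{B(R)}r_{1_Y}^4\gg\int_{B(R)}r^4\gg R^2q_4$. Let $c$ be a small absolute constant. By \eqref{eq:maj} with $\rho=R/c$, the quadruples in $Y^4$ with $\|w\|\le c/R$ have measure $\gg_cq_4$. On them $P\ge\cos(\pi/4)-O(\sqrt c)\ge1/2$, by Lemma \ref{lem:pair} and \eqref{eq:cos}, while $\widehat\chi_R(w)\gg R^2$.
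\end{proof}

\begin{lemma}\label{lem:high}
For $M\ge6$ we have $\sum_{k\ge M}V_k\ll(2^{-M}+\varepsilon_M)R^4q_6$.
\end{lemma}

\begin{proof}
Let $\Sigma(x-y)$ be the $3\times3$ matrix of covariances between $(f,\sqrt2\,\nabla f)$ at $x$ and at $y$. The variable $\Phi_k$ corresponds to a symmetric tensor $g$ over $\R^3$ with $k!\|g\|^2\le1$, so
\begin{equation}\label{eq:arc}
|\E\Phi_k(x)\Phi_k(y)|=k!\,|\langle g,\Sigma(x-y)^{\otimes k}g\rangle|\le\|\Sigma(x-y)\|^k .
\end{equation}
Cut $B(R)$ by the unit grid into $O(R^2)$ pieces $D_a$. Let $\varrho_{ab}$ be the supremum of $\|\Sigma\|$ on $D_a-D_b$. We claim that
\[
|\E[\Pi_{\ge M}L(D_a)\cdot\Pi_{\ge M}L(D_b)]|\ll(2^{-M}+\varepsilon_M)\varrho_{ab}^6 .
\]
If $\varrho_{ab}\le1/2$, this follows by summing \eqref{eq:arc} over $k\ge M$. Otherwise it follows from Cauchy--Schwarz and Lemma \ref{lem:local}.

The entries of $\Sigma$ and their first derivatives have the form $r_p$ with $|p|\le2$. The Sobolev embedding $W^{1,6}\subset L^\infty$ on squares of side $2$, together with \eqref{eq:maj} for $\rho=10R$, gives $\sum_b\varrho_{ab}^6\ll R^2q_6$ for each $a$. Now sum over $a$.
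\end{proof}

\subsection{Proof of the variance parts (1) and (4)}

Since $q_6\le q_4$ and $R^4q_4\gg R^2$, part (1) follows from \eqref{eq:ql}, \eqref{eq:V24} and Lemmas \ref{lem:four} and \ref{lem:high}. The same estimates give
\[
0\le V/V_4-1\ll R^{-1}+q_6/q_4 .
\]
As $m\gg R^{-1/2}$, part (4) follows from Theorem \ref{thm:six}. \qed

\subsection{Proof of the Central Limit part (2)}

For a symmetric $g\in H^{\otimes k}$ and $1\le a<k$, let $\|g\|_{(a)}$ be the norm of $g$ as an operator from $H^{\otimes a}$ to $H^{\otimes(k-a)}$. It equals the norm of the integral operator with kernel $g$ between the corresponding complex $L^2$ spaces. The contractions satisfy
\begin{equation}\label{eq:contr}
\|g\otimes_ag'\|\le\|g\|_{(a)}\|g'\|,\qquad\|g\|_{(a)}^2\le\|g\otimes_ag\| .
\end{equation}
Call a bounded sequence of kernels of order $k\ge2$ \emph{diffuse} if $\|g\|_{(a)}\to0$ for all $1\le a<k$. In view of \eqref{eq:contr}, the theorems of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP} read as follows. A sequence $I_k(g)$ whose variances have a positive limit is asymptotically Gaussian if and only if $g$ is diffuse. Finitely many multiple integrals with diffuse kernels and convergent covariances are asymptotically jointly Gaussian.

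\begin{lemma}\label{lem:op}
We have $\|h_k\|_{(a)}^2\ll_kR^4q_aq_{k-a}$. For large $R$, also $\|h_4\|_{(2)}\gg R^2q_2$.
\end{lemma}

\begin{proof}
Expand the polynomial factor of $h_k$ into monomials, and write $\widehat\chi_R$ as an integral over $B(R)$. The upper bound then follows from Cauchy--Schwarz and \eqref{eq:schur}.

For the lower bound, use \eqref{eq:ql} to choose an arc $I$ of length $\pi/8$ for which
\[
Y=\{(\xi_1,\xi_2):\xi_1\in I,\ \|\xi_1+\xi_2\|\le1/R\}
\]
has measure $\gg q_2$. On $Y\times Y$ we have $-h_4\gg R^2$, by \eqref{eq:cos} and \eqref{eq:chi}. Now test the operator on $1_Y$.
\end{proof}

Put $g_k=h_k/\sqrt V$. By Lemma \ref{lem:op}, part (1) and \eqref{eq:rel}, for large $R$,
\begin{equation}\label{eq:g4}
\|g_4\|_{(2)}^2\asymp\frac{q_2^2}{q_4},\qquad
\|g_4\|_{(1)}^2=\|g_4\|_{(3)}^2\ll\Big(\frac{q_1^2}{q_2}\cdot\frac{q_2^2}{q_4}\Big)^{1/2}.
\end{equation}
For $k\ge6$, either one of $a$ and $k-a$ is at least $4$, or both equal $3$. Therefore
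\begin{equation}\label{eq:g6}
\|g_k\|_{(a)}^2\ll_kq_1+q_3^2/q_4\ll q_2^{1/2}.
\end{equation}

Each of the two conditions in part (2) implies that $q_2\to0$. For one of them this is because $q_2\le q_2^2/q_4$. For the other, if $q_2\gg1$ along a subsequence, then $V\gg R^4$ there. The variables $\widetilde L_R\ge-\E L_R/\sqrt V$ are then uniformly bounded below, and cannot converge to a standard Gaussian.

We may therefore assume that $q_2\to0$. Then $R\to\infty$ and $V_2/V\to0$. Passing to a subsequence, let $V_k/V\to\sigma_k^2$ for each $k$. Lemmas \ref{lem:four} and \ref{lem:high} give $\sigma_4>0$ and $\sum_k\sigma_k^2=1$.

We show that the higher chaoses are asymptotically Gaussian and independent of $F=I_4(g_4)$ (cf.\ \cite{NR}). Let $G_k=I_k(g_k)$, $G=\sum_{6\le k<M}G_k$ and $\phi(u)=\E e^{itF+iuG}$. With $\mathsf D$ the Malliavin derivative, integration by parts gives
\[
\phi'(u)=-\sum_{6\le k<M}\frac1k\,\E\Big[e^{itF+iuG}\big(t\langle\mathsf DG_k,\mathsf DF\rangle+u\langle\mathsf DG_k,\mathsf DG\rangle\big)\Big].
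\]
By the product formula, \eqref{eq:contr} and \eqref{eq:g6}, the two inner products converge in $L^2$ to $0$ and $k\sigma_k^2$ respectively. So $\phi'(u)=-u\,\phi(u)\sum_{6\le k<M}\sigma_k^2+o(1)$, uniformly for bounded $u$. Solve this up to $u=t$, and let $M\to\infty$ using Lemma \ref{lem:high}. The result is
\[
\E e^{it\widetilde L_R}=e^{-(1-\sigma_4^2)t^2/2}\,\E e^{itF}+o(1).
\]
Thus $\widetilde L_R$ is asymptotically standard Gaussian if and only if $g_4$ is diffuse. By \eqref{eq:g4} and $q_1^2\ll q_2$, this happens if and only if $q_2^2/q_4\to0$. \qed

\subsection{Proof of the lower bound (3)}

Fix a small $\eta>0$. Let $Y$ be the set of pairs $(\xi_1,\xi_2)$ whose sum $v$ has $\|v\|\le\eta$. A quadruple splits into two pairs from $Y$ in at most two of the three possible ways, because the sums $\xi_1+\xi_j$, $j=2,3,4$, add up to $2\xi_1+w$. By symmetry,
\[
V\ge\frac32\cdot\frac1{768}\int_{Y\times Y}P^2\,\widehat\chi_R(w)^2\,d\mu^{\otimes4}.
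\]
On $Y\times Y$ we have $P^2=\frac12(1+\operatorname{Re}\xi_1^2\xi_2^2\overline\xi_3^2\overline\xi_4^2)+O(\eta)$, by \eqref{eq:cos}. The error contributes $O(\eta V)$, by Lemma \ref{lem:four}. Hence
\[
(1+O(\eta))V\ge\frac1{1024}\int_{\R^2}\big(|\Gamma_0|^2+|\Gamma_4|^2\big)(\chi_R*\chi_R)\,dx,
\]
where $\Gamma_0(x)=\int_Ye^{i\langle v,x\rangle}d\mu^{\otimes2}$ and $\Gamma_4(x)=\int_Y\xi_1^2\xi_2^2e^{i\langle v,x\rangle}d\mu^{\otimes2}$.

For $v\ne0$ we have $\xi_1^2\xi_2^2=(v/\|v\|)^4$. So the mean of $\Gamma_0+e^{-4i\varphi}\Gamma_4$ over the circle $x=te^{i\varphi}$ is
\[
\Lambda(t)=\int_Y(J_0+J_4)(t\|v\|)\,d\mu^{\otimes2},
\]
and the mean of $|\Gamma_0|^2+|\Gamma_4|^2$ is at least $\Lambda(t)^2/2$. Since $\chi_R*\chi_R\ge(1-O(\eta))\pi R^2$ on $B(\eta R)$,
\begin{equation}\label{eq:low}
V\ge(1-O(\eta))\frac{\pi^2R^2}{1024}\int_1^{\eta R}\Lambda(t)^2\,t\,dt .
\end{equation}

Let $a=(\log R)^2/R$. The Laplace transforms of the Bessel functions give
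\[
\int_0^\infty(J_0+J_4)(tu)e^{-at}dt=\frac{1+\big((\sqrt{a^2+u^2}-a)/u\big)^4}{\sqrt{a^2+u^2}}\ge\frac{2-4\eta}{u+3a/\eta},
\]
as one checks separately for $u\ge a/\eta$ and $u<a/\eta$. Let $d$ be the arc distance on $\Sc^1$, so that $\|v\|\le d(\xi_1,-\xi_2)$. Then
\[
\int_0^\infty\Lambda(t)e^{-at}dt\ge(2-4\eta)\iint\frac{d\mu(\xi)\,d\mu(\xi')}{d(\xi,\xi')+3a/\eta}-O(1/\eta).
\]
A positive, convex, decreasing function on $[0,\pi]$ has nonnegative cosine coefficients. The double integral is therefore smallest for the uniform measure, where it equals $(1+o(1))\pi^{-1}\log R$. As $|\Lambda|\le2$, the ranges $t<1$ and $t>\eta R$ contribute $O(1)$ to the left side. By Cauchy--Schwarz, for large $R$,
\[
\log R\int_1^{\eta R}\Lambda(t)^2\,t\,dt\ge\Big(\int_1^{\eta R}\Lambda(t)e^{-at}dt\Big)^2\ge(1-O(\eta))\frac{4(\log R)^2}{\pi^2}.
\]
Insert this in \eqref{eq:low} and let $\eta\to0$. \qed

\subsection{Non-Gaussian limits}

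The next statement will give Theorem \ref{thm:asymp}(2). Let $g=h_4/\sqrt{V_4}$, and let $\alpha_1,\alpha_2,\dots$ be its eigenvalues as an operator on $H^{\otimes2}$, listed by decreasing modulus. Thus $\sum_j\alpha_j^2=1/24$.

\begin{proposition}\label{prop:law}
Suppose that along a sequence of pairs $(\mu,R)$ we have $m\to0$, $q_1^2/q_2\to0$ and $-6\alpha_j\to b_j$ for each $j$. Then $\widetilde L_R$ converges in law to \eqref{eq:law}.
\end{proposition}

\begin{proof}
By part (4), $\widetilde L_R-I_4(g)\to0$ in $L^2$. By \eqref{eq:g4} and \eqref{eq:rel}, $\|g\|_{(1)}\to0$. Write $g=\sum_j\alpha_je_j\otimes e_j$ with orthonormal symmetric $e_j\in H^{\otimes2}$. For unit vectors $u,u'\in H$ we have
\[
|\alpha_j\langle e_j,u\otimes u'\rangle|=|\langle g,e_j\otimes u\otimes u'\rangle|\le\|g\|_{(1)} .
\]
Hence $e_j$ is diffuse whenever $b_j\ne0$.

Let $J$ be the number of nonzero $b_j$ if that is finite, and otherwise let $J\to\infty$ slowly. In either case we can arrange that
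\[
\alpha_{J+1}\to0,\qquad\sum_{j\le J}\big(\|e_j\|_{(1)}+|6\alpha_j+b_j|\big)\to0 .
\]
Set $g'=g-3\sum_{j\le J}\alpha_j\,e_j\widetilde\otimes e_j$, where the symmetrised product is given by
\[
3\,e\widetilde\otimes e=e(\xi_1,\xi_2)e(\xi_3,\xi_4)+e(\xi_1,\xi_3)e(\xi_2,\xi_4)+e(\xi_1,\xi_4)e(\xi_2,\xi_3).
\]
For $\|e\|=1$, each of the three terms has norm $\|e\|_{(1)}$ as an operator from one variable to three. The last two have norm $\|e\|_{(1)}^2$ as operators from $(\xi_3,\xi_4)$ to $(\xi_1,\xi_2)$. So $\|g'\|_{(1)}\to0$ and $\|g'\|_{(2)}\le|\alpha_{J+1}|+o(1)$. Also, for any fixed $J_0\ge0$,
\begin{equation}\label{eq:tail}
\Big\|\sum_{J_0<j\le J}\alpha_j\,e_j\widetilde\otimes e_j\Big\|^2\le\sum_{J_0<j\le J}\alpha_j^2\le\sum_{j>J_0}b_j^2+o(1).
\end{equation}
In particular $g'$ is bounded, and so it is diffuse.

Along a subsequence, then, $I_4(g')$ and the $I_2(e_j)$ with $b_j\ne0$ converge jointly to $\sigma Z_0$ and $\sqrt2Z_j$, for some $\sigma\ge0$. The product formula gives
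\[
I_4(e_j\widetilde\otimes e_j)=I_2(e_j)^2-2-4I_2(e_j\otimes_1e_j),
\]
and the last term tends to $0$ in $L^2$. Using \eqref{eq:tail} to discard large $j$, we find that $I_4(g)$ converges in law to $\sigma Z_0+\sum_jb_j(1-Z_j^2)$. By hypercontractivity the limit has variance $1$. This determines $\sigma$, so the whole sequence converges.
\end{proof}

\section{Proof of Theorem \ref{thm:six}: bound for quasi-correlations}\label{sec:six}

Since $q_6\le q_4$, we may assume that $m$ is small. Put $\eta=(\log(1/m))^{-1/12}$. We shall prove that
\begin{equation}\label{eq:goal}
|\{x\in B(R):|r(x)|>\eta\}|\ll\frac{\eta^{-10}R^2q_4}{\log(1/m)}=\eta^2R^2q_4 .
\end{equation}
We have $r^6\le1$ on this set and $r^6\le\eta^2r^4$ off it, so the theorem then follows from \eqref{eq:ql}.

\subsection{Selecting two arcs}

Let $\delta=\eta/1000$; then $m<\delta$. Divide $\Sc^1$ into sixteen sectors of length $\pi/8$. Divide each sector into consecutive arcs of mass between $\delta$ and $2\delta$, and a remainder of mass less than $\delta$. This is possible because atoms have mass at most $m$. For such an arc $I$ write $r_I=r_{1_I}$, and call $I$ \emph{active} at $x$ if $|r_I(x)|\ge\eta\mu(I)/4$.

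Suppose that $|r(x)|>\eta$. The remainders and the inactive arcs contribute at most $\eta/2$ to $|r(x)|$, so at least $250$ arcs are active. Some sector therefore contains four active arcs $I_1,I_2,I_3,I_4$, in this order. If $I_2$ is at least as long as $I_3$, take $(I,I')=(I_3,I_1)$. Otherwise take $(I,I')=(I_2,I_4)$. In both cases the length of $I$ is at most the arc distance $\sigma$ between $I$ and $I'$. Moreover $\sigma\ge R^{-1/2}$, because an arc of mass greater than $m$ lies between them.

There are $O(\eta^{-2})$ pairs of arcs. Fix a pair with these two properties, and let $X$ be the set of $x\in B(R)$ at which both arcs are active. For \eqref{eq:goal} it suffices to show that
\begin{equation}\label{eq:goal2}
|X|\log(1/m)\ll\eta^{-8}R^2q_4 .
\end{equation}

\subsection{A local bilinear estimate}

After a rotation or a reflection, the angles of $I$ lie in $[-\sigma,0]$ and those of $I'$ lie in $[\sigma,\pi/8]$. Change variables by $x=(y_1/\sigma,y_2)$, and put
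\[
F(y)=|r_I(x)|^2,\qquad F'(y)=|r_{I'}(x)|^2 .
\]
Let $U$ be the image of $X$ in the $y$-plane. Then $|U|=\sigma|X|$, and $F,F'\gg\eta^4$ on $U$.

A chord of the circle is parallel to the tangent at the midpoint of its arc. So the frequencies $v$ of $F$ are multiples of vectors $(t,1)$ with $0\le t\le2$, and the frequencies $v'$ of $F'$ are multiples of vectors $(t',1)$ with $t'\le-1$. The angle between two such lines is bounded below. Hence, for an absolute constant $C$,
\begin{equation}\label{eq:trans}
\|v\|+\|v'\|\le C\|v+v'\| .
\end{equation}

Let $\omega(y)=(1+\|y\|)^{-3}$, and write $\omega_\rho=\rho^{-2}\omega(\cdot/\rho)$. We claim that for every square $D$ of side $\rho$ and every $y_0\in D$,
\begin{equation}\label{eq:bil}
\frac1{|D|}\int_DFF'\ll(F*\omega_\rho)(y_0)\,(F'*\omega_\rho)(y_0).
\end{equation}
To see this, choose a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $B(2)$ and spectrum in $B(1)$, and a Schwartz function $\varphi$ with $\widehat\varphi=1$ on $B(C)$. Only frequencies with $\|v+v'\|\le1/\rho$ contribute to $\int FF'\psi((y-y_0)/\rho)\,dy$. By \eqref{eq:trans}, this integral is unchanged when $F$ and $F'$ are replaced by $F*\varphi_\rho$ and $F'*\varphi_\rho$. As $F\ge0$, we have
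\[
|F*\varphi_\rho(y)|\ll(1+\|y-y_0\|/\rho)^3(F*\omega_\rho)(y_0),
\]
and likewise for $F'$. This proves \eqref{eq:bil}.

\subsection{Gaining a logarithm}

Let $\rho_0=\sigma R\ge R^{1/2}$. Let $\Omega$ be the union of those squares in a grid of side $\rho_0$ that meet $U$. The $\rho_0$-neighbourhood $\Omega'$ of $\Omega$ lies in the image of $B(4R)$. For each grid square $D$, the weight $\psi$ gives
\[
\frac1{|D|}\int_DF\ll\mu^{\otimes2}\{(\xi,\xi'):\|\xi-\xi'\|\le1/\rho_0\}\ll m .
\]
So the density of $U$ in each grid square is $O(\eta^{-4}m)$, which is at most $\sqrt m$.

For $y\in\Omega$ let $M(y)$ be the supremum of the densities of $U$ in the dyadic subsquares of the grid that contain $y$. Let $\sqrt m<t<1$. The maximal dyadic squares of density greater than $t$ cover almost all of $U$. Each has density at most $4t$, since its parent has density at most $t$. Thus $|\{M>t\}|\ge|U|/(4t)$, and integration in $t$ gives
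\begin{equation}\label{eq:stein}
\int_\Omega M\ge\tfrac18|U|\log(1/m).
\end{equation}

On the other hand, \eqref{eq:bil} shows that $M\ll\eta^{-8}F^*F'^*$, where $F^*=\sup_{\rho\le\rho_0}F*\omega_\rho$. For $\rho\le\rho_0$ we have $\omega_\rho\le8\omega_{\rho_0}$ outside $B(\rho_0)$. Hence on $\Omega$
\[
F^*\ll\mathsf M(F1_{\Omega'})+F*\omega_{\rho_0},
\]
where $\mathsf M$ is the Hardy--Littlewood maximal operator. By \eqref{eq:maj}, the integral of $F^2$ over any translate of $\Omega'$ is $O(\sigma R^2q_4)$. The $L^2$ maximal theorem and Minkowski's inequality give $\int_\Omega(F^*)^2\ll\sigma R^2q_4$, and the same holds for $F'$. Therefore
\[
\int_\Omega M\ll\eta^{-8}\sigma R^2q_4 .
\]
Together with \eqref{eq:stein} and $|U|=\sigma|X|$, this is \eqref{eq:goal2}. \qed

\section{Proofs of the arithmetic results}\label{sec:arith}

\subsection{Proof of Theorem \ref{thm:all}}

The field $f(x)=T_n(x/\sqrt{E_n})$ has spectral measure $\mu=\tau_n\in\Mc$, and $\Lc_{n;s}=L_R/\sqrt{E_n}$ with $R=s\sqrt{E_n}$. By \eqref{eq:ql}, $q_l\asymp Q_n(l;s)/\Nc_n^l$ for $l=2,4$. By \eqref{eq:cov},
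\begin{equation}\label{eq:corr}
\corr(\Lc_{n;s},\Lc_n)=\pi s^2\sqrt{\var(\Lc_n)/\var(\Lc_{n;s})}.
\end{equation}
The theorem now follows from Theorem \ref{thm:gen}(1)--(3) and \eqref{eq:KKW}. \qed

\subsection{Proof of Theorem \ref{thm:asymp}}

We show that every cluster of lattice points has many large copies. Rotations of the same kind are used in \cite{XZ} to count lattice points in residue classes.

\begin{lemma}\label{lem:rot}
Fix $0<\delta<1$. There are integers $t_n$, tending to infinity with $\Nc_n$, such that every arc $I\subset\Sc^1$ of length at most $n^{-\delta}$ has $t_n$ disjoint rotated copies, each of $\tau_n$-measure at least $\tau_n(I)/2$.
\end{lemma}

\begin{proof}
Let $\nu_p$ be the exponent of $p$ in $n$, so that $\Nc_n=4\prod_{p\equiv1\,(4)}(\nu_p+1)$. Let $t_n$ be the number of prime powers $p^j\le n^{\delta/2}$ with $p\equiv1\pmod4$ and $1\le j\le\lceil\nu_p/2\rceil$. At most $2/\delta$ prime factors of $n$ exceed $n^{\delta/2}$, and $p^j\le n^{\delta/2}$ whenever $j\le\delta\nu_p/2$. If $\Nc_n$ is large, then either many primes $p\equiv1\pmod 4$ divide $n$ or one of their exponents is large. In both cases $t_n$ is large.

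For such a prime power write $p=\varpi\overline\varpi$ in $\Z[i]$, and put $u=(\varpi/\overline\varpi)^j$. Each $\lambda\in\Ec_n$ is divisible by $\varpi^j$ or by $\overline\varpi^j$, so $\overline u\lambda$ or $u\lambda$ belongs to $\Ec_n$. After replacing $u$ by $\over
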